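\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\subhead}[1]{\medskip\textbf{#1.}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\hat{\mathfrak{g}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bun}{\mathcal{B}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\res}{res}

\title[Integrable quasigraded representations]{The Classification of Integrable Quasigraded Representations of Affine Krichever--Novikov Algebras}
\author{Claude}
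\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible integrable quasigraded representations of the affine Krichever--Novikov algebra of an arbitrary compact Riemann surface with two distinguished points. It is shown that those of nonnegative level correspond bijectively to the effective divisors on the moduli stack of $G$-bundles with flags at the two points. They form projective spaces whose dimensions are given by the Verlinde formula. At nonzero level, all reducible integrable representations are described as well.
\end{abstract}

\maketitle

\section{Introduction}

Krichever and Novikov \cite{KN1,KN2} attached to a compact Riemann surface $\Sigma$ with two distinguished points $P_\pm$ a Lie algebra $\gh$ that becomes an affine Kac--Moody algebra when $\Sigma$ is a sphere. In positive genus this algebra is only \emph{quasigraded}, and quasigraded modules take the place of graded modules with finite-dimensional components (see \S2). Modules with highest weight were constructed algebraically in \cite{Sh95,SS}. Sheinman \cite{Sh01} found a geometric source of representations: he built a fermion representation from a holomorphic vector bundle on $\Sigma$ and showed that, for a suitable notion of equivalence, it determines the bundle. In the survey \cite{Sh03} he observed that all known representations are essentially parametrized by bundles, and he compared this with the description \cite{Sh93} of coadjoint orbits by monodromy data. These papers construct families of representations. They leave open the question of what \emph{all} irreducible quasigraded representations are and which geometric objects label them. To our knowledge, this question has not been answered for any surface of positive genus.

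We answer it for integrable representations, a class that contains the fermion ones. Let $G$ be the simply connected simple group underlying $\gh$, and let $\Bun$ be the moduli stack of $G$-bundles on $\Sigma$ with flags at $P_+$ and $P_-$. Our main result, Theorem~\ref{main}, states that \emph{the equivalence classes of irreducible integrable quasigraded representations of nonnegative level are in one-to-one correspondence with the effective divisors on $\Bun$}. The representations of negative level are their duals. No general position assumption is made. On the sphere, effective divisors are the same as dominant integral weights, and we recover the highest weight theorem. In positive genus, the place of a highest weight is taken by a point of a projectivized space of conformal blocks. Thus it is the quantization of the moduli space of bundles, rather than this space itself, that labels the representations.

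The proof has two main steps. In \S2 we show that every quasigraded module of nonzero level is a direct sum of a module bounded above and a module bounded below. A module bounded above is a module over the Kac--Moody algebra at $P_+$, its restricted dual is a module over the Kac--Moody algebra at $P_-$, and the pairing between them is a conformal block.

In \S3 we solve the inverse problem. A conformal block gives two filtrations on a module, one from each point. A quasigrading requires opposite filtrations, and these two need not be opposite: the two modules may even have different characters. We keep the filtration coming from $P_-$, pass to its leading terms at $P_+$, and take orthogonal complements with respect to the contravariant Hermitian form. This gives a new filtration that is opposite to the first one and still compatible with the action. The construction works for every block, and it also applies to nonintegrable modules of generic highest weight (Theorem~\ref{generic}).

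In \S4 we combine the two steps. We also describe the whole category of integrable quasigraded representations of a given nonzero level (Theorem~\ref{category}). Its objects of finite length are representations of a quiver whose arrows are counted by the Verlinde formula.

Several ideas are borrowed. A pairing between ``in'' and ``out'' Fock spaces already appears in \cite{KN2}. Conformal blocks were introduced in \cite{TUY} and studied by means of Krichever--Novikov algebras in \cite{SS}; their identification with sections of line bundles on $\Bun$ is quoted from \cite{LS,So,Te}. The dimension count in Lemma~\ref{count} is of a kind familiar from the theory of graded modules; see \cite{Ch,Ma,FT} for classification theorems in genus zero. We combine it with Bernstein's inequality \cite{Be}. The passage to leading terms is the usual device of Gr\"obner basis theory.

\section{Quasigraded Modules and Dual Pairs}

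\subhead{(a) Krichever--Novikov algebras}
Let $\Sigma$ have genus $g$, let $P_+\ne P_-$, and let $\A$ be the algebra of meromorphic functions on $\Sigma$ holomorphic outside $P_\pm$. Let $\g$ be a complex simple Lie algebra with highest root $\theta$ and invariant form normalized by $(\theta,\theta)=2$. We write $xf$ for $x\otimes f$. The \emph{affine Krichever--Novikov algebra} is $\gh=\g\otimes\A\oplus\CC c$, where $c$ is central and
\begin{equation}\label{bracket}
[xf,yf']=[x,y]ff'+(x,y)\res_{P_+}(f'\,df)\,c.
\end{equation}
Up to a scalar factor and equivalence, this is the only nontrivial quasigraded central extension \cite{Sch}. In all our modules, $c$ acts by a scalar $k$, called the \emph{level}.

Fix local parameters $t$ at $P_+$ and $s$ at $P_-$, and denote by $\nu_\pm(f)$ the order of $f$ at $P_\pm$. For each $m\in\ZZ$, choose a function $a_m=t^m+O(t^{m+1})$ in $\A$ with $\nu_-(a_m)$ as large as possible. Since a divisor of degree $2g$ has no base points,
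\begin{equation}\label{am}
\nu_+(a_m)=m,\qquad m\le-\nu_-(a_m)\le m+2g.
\end{equation}
Subtracting a suitable multiple of $a_{\nu_+(f)}$ from $f$ increases $\nu_+$ and does not decrease $\nu_-$. Hence the $a_m$ form a basis of $\A$, and $f$ is a combination of the $a_m$ with $\nu_+(f)\le m\le-\nu_-(f)$. For points in general position, this is the Krichever--Novikov basis, up to the choice of finitely many elements. Interchanging the two points, we obtain functions $b_m\in\A$ with
\begin{equation}\label{bm}
\nu_-(b_m)=-m,\qquad \nu_+(b_m)\ge m-2g.
\end{equation}

Let $\gh_+=\g((t))\oplus\CC c$ and $\gh_-=\g((s))\oplus\CC c$ be the affine Kac--Moody algebras defined by \eqref{bracket} with the residue taken at $P_+$ and $P_-$, respectively. By the residue theorem, Laurent expansion gives homomorphisms $\gh\to\gh_\pm$ with $c\mapsto\pm c$. Their images are dense.

A vector $v$ in a $\gh$-module $M$ is \emph{smooth at $P_\pm$} if $(\g\otimes f)v=0$ whenever $\nu_\pm(f)$ is sufficiently large. Such vectors form a submodule $M^\pm$. By density, the action on $M^\pm$ extends uniquely to a smooth action of $\gh_\pm$, of level $\pm k$, with the same submodules and homomorphisms.

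\subhead{(b) Quasigraded modules}

\begin{definition}
A \emph{quasigraded module} is a $\gh$-module with a decomposition $M=\bigoplus_{n\in\ZZ}M_n$ into finite-dimensional subspaces such that, for some constant $R$,
\begin{equation}\label{qg}
(xf)M_n\subset\bigoplus_{j=n+\nu_+(f)-R}^{n-\nu_-(f)+R}M_j
\qquad\text{for all }x\in\g,\ 0\ne f\in\A,\ n\in\ZZ.
\end{equation}
It is \emph{bounded above} (\emph{below}) if $M_n=0$ for $n\gg0$ (for $n\ll0$).
\end{definition}

By (a), condition \eqref{qg} means that $xa_m$ shifts degrees by $m$ up to a bounded error. This is the usual definition \cite[Definition~2.1]{Sh01}.

The \emph{restricted dual} $M'=\bigoplus M_n^*$, with $M_n^*$ in degree $-n$, is a quasigraded module of level $-k$.

\begin{definition}
A \emph{morphism} of quasigraded modules is a $\gh$-homomorphism $T\colon M\to N$ such that $T^*N'\subset M'$. An invertible morphism is called an \emph{equivalence}. A quasigraded module $M$ is \emph{irreducible} if both $M$ and $M'$ are simple $\gh$-modules.
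\end{definition}

Thus, morphisms are the homomorphisms whose block matrices have finitely many nonzero blocks in each row and each column. They extend to the completions $\prod M_n$. Simplicity of $M'$ means that the completion of $M$ has no nonzero proper closed submodules; the case in which only $M$ is simple is treated in Remark~\ref{grass}. An isomorphism that maps homogeneous components onto homogeneous components, as in \cite[Definition~3.1]{Sh01}, is an equivalence. The wider notion is needed already on the sphere, where it identifies the quasigradings of a highest weight module given by the homogeneous and the principal gradings.

\subhead{(c) The splitting theorem}
Let $M$ be quasigraded, and let $\A_+\subset\A$ be the subalgebra of functions holomorphic at $P_+$. For $v\in M$, set
$$
J_v=\{f\in\A_+\mid(\g\otimes f)v=0\}.
$$

\begin{lemma}\label{gcd}
If $v\notin M^+$, then there is an integer $d\ge2$ that divides $\nu_-(f)$ for all nonzero $f\in J_v$.
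\end{lemma}

\begin{proof}
The cocycle in \eqref{bracket} vanishes on $\A_+$, and $\g=[\g,\g]$. Hence $J_v$ is closed under multiplication, and the pole orders at $P_-$ of its nonzero elements form an additive semigroup. Suppose that their greatest common divisor is $1$. Then this semigroup contains all large integers, so $J_v$ has finite codimension in $\A_+$. Therefore $(\g\otimes\A_+)v$ is finite-dimensional and lies in $\bigoplus_{j\le n}M_j$ for some $n$. If $\nu_+(f)$ is large, then $(xf)v$ lies in this space and, by \eqref{qg}, also in $\bigoplus_{j>n}M_j$. Thus $v\in M^+$.
\end{proof}

\begin{lemma}\label{count}
There is a constant $C$ such that the image of $M_n$ in $M/M^+$ for $n\le0$, and the image of $M_n$ in $M/M^-$ for $n\ge0$, have dimension at most $C$.
\end{lemma}

\begin{proof}
Let $m>2g$, so that $b_m,b_{m+1}\in\A_+$. By \eqref{bm} and \eqref{qg}, the operators $xb_m$ and $xb_{m+1}$ map $M_{-m}$ into the finite-dimensional space $Z=\bigoplus_{j=-2g-R}^{R+1}M_j$, which does not depend on $m$. Their common kernel in $M_{-m}$, taken over all $x\in\g$, has codimension at most $2\dim\g\cdot\dim Z$. It lies in $M^+$ by Lemma~\ref{gcd}, because $m$ and $m+1$ are coprime. The finitely many remaining degrees only affect the constant. The assertion for $M^-$ follows by interchanging the points and reversing the degrees.
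\end{proof}

\begin{theorem}\label{split}
Let $M$ be a quasigraded module of level $k\ne0$. Then $M=M^+\oplus M^-$, and there is an $N$ such that
$$
M_n\subset M^+\quad\text{for }n\le-N,\qquad M_n\subset M^-\quad\text{for }n\ge N.
$$
The module $M$ is equivalent to the direct sum of a quasigraded module bounded above and a quasigraded module bounded below.
\end{theorem}

\begin{proof}
Choose $h\in\g$ with $(h,h)\ne0$. On $M$ we have $[hf,hf']=k(h,h)\res_{P_+}(f'\,df)$. This skew form has infinite rank, since $\res_{P_+}(a_{-n}\,da_m)$ is $0$ for $m>n$ and is $m$ for $m=n$. Hence four operators of the form $hf$ define an action of the Weyl algebra $W$ with two pairs of generators. Let $W_\ell$ be the span of the products of at most $\ell$ generators. For every nonzero vector $v$ in any $W$-module,
\begin{equation}\label{bern}
\dim W_{2\ell}v\ge\ell^2/5.
\end{equation}
We recall Joseph's proof of this form of Bernstein's inequality. If $u\in W_\ell$ annihilates $W_\ell v$, then its commutators with the generators lie in $W_{\ell-1}$ and annihilate $W_{\ell-1}v$. By induction they vanish, so $u$ is a scalar, and then $u=0$. Thus $W_\ell$, of dimension $\binom{\ell+4}{4}\ge\ell^4/24$, embeds in $\operatorname{Hom}(W_\ell v,W_{2\ell}v)$. This gives \eqref{bern}.

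The four generators change degrees by at most some $d\ge1$. Fix $\ell$ with $\ell^2/5>C(4\ell d+1)$, and set $N=2\ell d$. Let $n\le-N$, and let $v\in M/M^+$ lie in the image of $M_n$. Then $W_{2\ell}v$ lies in the image of $\bigoplus_{|j-n|\le N}M_j$, which has dimension at most $C(4\ell d+1)$ by Lemma~\ref{count}. By \eqref{bern}, $v=0$. Hence $M_n\subset M^+$. In the same way, $M_n\subset M^-$ for $n\ge N$.

The quotient $M/(M^++M^-)$ is now finite-dimensional, so it is zero by \eqref{bern}. A vector in $M^+\cap M^-$ is annihilated by $ha_m$ and $ha_{-m}$ for large $m$. The commutator of these operators is the nonzero scalar $km(h,h)$, so $M^+\cap M^-=0$.

Finally, write
$$
M^+=Z_+\oplus\bigoplus_{n\le-N}M_n,\qquad M^-=Z_-\oplus\bigoplus_{n\ge N}M_n.
$$
The spaces $Z_\pm$ are finite-dimensional. Replace the components $M_n$ with $|n|<N$ by the single component $Z_+\oplus Z_-$ in degree $0$. This changes all degrees by a bounded amount, so it preserves \eqref{qg}, with a larger $R$, and it preserves $M'$. Both $M^+$ and $M^-$ are graded subspaces for the new decomposition.
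\end{proof}

\subhead{(d) Dual pairs}
Passing to the restricted dual interchanges modules bounded above and modules bounded below. It therefore suffices to study the former.

\begin{definition}
A \emph{dual pair} of level $k$ is a triple $(L,L',B)$, where $L$ and $L'$ are smooth modules of level $k$ over $\gh_+$ and $\gh_-$, respectively, and $B\colon L\times L'\to\CC$ is a bilinear form with zero left and right kernels such that
\begin{equation}\label{inv}
B((xf)v,\xi)+B(v,(xf)\xi)=0\qquad\text{for all }xf\in\g\otimes\A.
\end{equation}
A \emph{morphism} $(L_1,L_1',B_1)\to(L_2,L_2',B_2)$ is a pair of mutually adjoint homomorphisms $L_1\to L_2$ and $L_2'\to L_1'$.
\end{definition}

\begin{proposition}\label{ff}
If $M$ is a quasigraded module bounded above, then $M$, $M'$, and their natural pairing form a dual pair. The resulting functor is fully faithful.
\end{proposition}

\begin{proof}
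By \eqref{qg}, $M=M^+$ and $M'=(M')^-$. The module $M'$ has level $-k$ over $\gh$, and hence level $k$ over $\gh_-$. A morphism $T$ of quasigraded modules is the same thing as the pair of adjoint homomorphisms $(T,T^*)$.
\end{proof}

\section{Construction of Quasigradings}

We now show that a dual pair comes from a quasigraded module whenever $L$ has a positive contravariant form.

\subhead{(a) Definite modules}
Fix a Chevalley basis of $\g$. Let $x\mapsto x^*$ be the anti-involution that interchanges the root vectors $e_\alpha$ and $e_{-\alpha}$ and fixes the Cartan subalgebra $\mathfrak h$. For a basis element $x$, let $d(x,m)$ be the principal degree of $xt^m$, that is, the height of $x$ plus $m$ times the Coxeter number. It is strictly increasing in $m$.

\begin{definition}
A smooth $\gh_+$-module $L$ is \emph{definite} if it has a decomposition $L=\bigoplus_{p\ge0}L(p)$ into finite-dimensional subspaces and a positive definite Hermitian form $\langle\ ,\ \rangle$ such that the $L(p)$ are mutually orthogonal and
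$$
(xt^m)L(p)\subset L(p-d(x,m)),\qquad
\langle(xt^m)v,w\rangle=\langle v,(x^*t^{-m})w\rangle
$$
for all basis elements $x$ and all $m\in\ZZ$. Here ``Hermitian'' and ``positive'' may refer to any real closed subfield $\mathbf R\subset\CC$ with $\CC=\mathbf R(i)$.
\end{definition}

For integrable modules we only need $\mathbf R=\mathbb R$. Let $L(\Lambda)$ be the simple $\gh_+$-module with highest weight $\Lambda$. We say that $\Lambda$ is of \emph{positive type} if each of its affine Dynkin labels is a nonnegative integer or a transcendental number, and the transcendental labels are algebraically independent over $\QQ$. Dominant integral weights and very general weights are of positive type. A nonzero weight of positive type has nonzero level.

\begin{lemma}\label{definite}
If $\Lambda$ is of positive type, then $L(\Lambda)$ with its principal grading is definite.
\end{lemma}

\begin{proof}
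For dominant integral $\Lambda$ this is the unitarity theorem \cite[Theorem~11.7]{Kac}, with $\mathbf R=\mathbb R$. In general, let $z_1,\dots,z_j$ be the transcendental labels. Consider the contravariant bilinear form on the Verma module, in a Poincar\'e--Birkhoff--Witt basis built from the $xt^m$. Its Gram matrix on each component has entries in $\QQ[z_1,\dots,z_j]$. By the unitarity theorem, all principal minors are nonnegative when the $z_i$ are replaced by nonnegative integers.

Order $\QQ(z_1,\dots,z_j)$ so that $z_i$ exceeds every element of $\QQ(z_1,\dots,z_{i-1})$. The sign of a polynomial is then its sign at integer points with $1\ll z_1\ll\dots\ll z_j$. So all principal minors are nonnegative in this order. Complete the $z_i$ to a transcendence basis of $\CC$, extend the order to the field generated by this basis, and let $\mathbf R\subset\CC$ be a real closure. Then $\CC=\mathbf R(i)$, and the form is positive semidefinite over $\mathbf R$. The quotient by its radical is $L(\Lambda)$, and the Hermitian extension of the form is positive definite on this quotient.
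\end{proof}

\subhead{(b) The existence theorem}
A \emph{good filtration} of a smooth $\gh_-$-module $L'$ is an increasing exhaustive filtration by finite-dimensional subspaces $F'_n$, equal to zero for $n<0$, such that
\begin{equation}\label{good}
(xs^m)F'_n\subset F'_{n-m+r}
\end{equation}
for all $x,m,n$ and some fixed integer $r\ge0$.

\begin{theorem}\label{exist}
Let $(L,L',B)$ be a dual pair such that $L$ is definite and $L'$ has a good filtration. Then $L$ has a quasigrading, bounded above and with $R=r+2g$, whose restricted dual is identified with $L'$ by $B$.
\end{theorem}

\begin{proof}
Set $R=r+2g$ and $L(\le p)=\bigoplus_{q\le p}L(q)$.

\emph{Step 1. The filtration coming from $P_-$.} Let
$$
G_n=\{v\in L\mid B(v,F'_n)=0\}.
$$
These subspaces decrease with $n$, their intersection is zero, and $G_n=L$ for $n<0$. The form $B$ identifies $F'_n$ with $(L/G_n)^*$. On any vector of $L'$, the element $xf$ acts as a finite combination of the $xs^m$ with $m\ge\nu_-(f)$. So \eqref{inv} and \eqref{good} give
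\begin{equation}\label{G}
(xf)G_n\subset G_{n+\nu_-(f)-r}.
\end{equation}

\emph{Step 2. Leading terms.} Let $I_n(p)\subset L(p)$ consist of the components $v_p$ of degree $p$ of the vectors $v\in G_n\cap L(\le p)$, and let $I_n=\bigoplus_pI_n(p)$. We claim that
\begin{equation}\label{I}
(xt^m)I_n\subset I_{n-m-R}.
\end{equation}
Let $x$ be a basis element and $v\in G_n\cap L(\le p)$. By \eqref{am} and \eqref{G}, the vector $(xa_m)v$ lies in $G_{n-m-R}$. Since $a_m=t^m+O(t^{m+1})$, it also lies in $L(\le p-d(x,m))$, and its component of degree $p-d(x,m)$ is $(xt^m)v_p$. This proves \eqref{I}.

\emph{Step 3. Orthogonal complements.} Let $F_n$ be the orthogonal complement of $I_n$. It is a graded subspace, and by positivity
$$
L(p)=(F_n\cap L(p))\oplus I_n(p)\qquad\text{for all }p.
$$
It follows that
\begin{equation}\label{opp}
L=F_n\oplus G_n.
\end{equation}
Indeed, the top component of a nonzero vector of $F_n\cap G_n$ would lie in $F_n\cap I_n=0$. Also $L(\le p)\subset F_n+G_n+L(\le p-1)$, so $F_n+G_n=L$ by induction on $p$.

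The spaces $F_n$ increase with $n$. By \eqref{opp}, they are finite-dimensional and vanish for $n<0$. They exhaust $L$, because for fixed $p$ the finite-dimensional space $L(\le p)$ meets $G_n$ trivially for large $n$, and then $I_n(p)=0$.

Let $v\in F_n$ and $w\in I_{n-m+R}$. By \eqref{I}, $(x^*t^{-m})w\in I_n$, so $\langle(xt^m)v,w\rangle=0$. Thus $(xt^m)F_n\subset F_{n-m+R}$. Expanding $f$ in powers of $t$, we obtain
\begin{equation}\label{F}
(xf)F_n\subset F_{n-\nu_+(f)+R}.
\end{equation}

\emph{Step 4. The quasigrading.} Set $M_{-n}=F_n\cap G_{n-1}$. By \eqref{opp}, $F_n=F_{n-1}\oplus M_{-n}$. Hence $L=\bigoplus_{n\ge0}M_{-n}$ and $F_n=\bigoplus_{j\le n}M_{-j}$. The space $G_n$ contains $\bigoplus_{j>n}M_{-j}$ and is complementary to $F_n$, so it equals this sum. Now \eqref{G} and \eqref{F} give
$$
(xf)M_{-n}\subset F_{n-\nu_+(f)+R}\cap G_{n-1+\nu_-(f)-r}
=\bigoplus_{j=-n+\nu_+(f)-R}^{-n-\nu_-(f)+r}M_j,
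$$
which implies \eqref{qg}. The restricted dual is $\bigcup_n(L/G_n)^*=\bigcup_nF'_n=L'$.
\end{proof}

\subhead{(c) Modules with highest weight}
For a smooth $\gh_+$-module $L$, let $L^\vee=(L^*)^-$ be the module of all linear functionals on $L$ that are smooth at $P_-$.

\begin{theorem}\label{generic}
Let $\Lambda\ne0$ be of positive type, and let $L=L(\Lambda)$. Every nonzero finitely generated submodule of $L^\vee$ is the restricted dual of a quasigrading of $L$. The equivalence classes of irreducible quasigraded modules isomorphic to $L$ as $\gh$-modules are in one-to-one correspondence with the simple submodules of $L^\vee$.
\end{theorem}

\begin{proof}
Let $L'\subset L^\vee$ be a nonzero submodule generated by $\xi_1,\dots,\xi_j$. Since $L$ is simple, $L$ and $L'$ form a dual pair. Choose $r\ge0$ such that $s^r\g[[s]]$ annihilates all the $\xi_i$. Give $xs^m$ the weight $r-m$, and let $F'_n$ be spanned by the vectors $u\xi_i$, where $u$ is a product of such elements of total weight at most $n$. Then \eqref{good} holds. Reordering a product does not increase its weight. Hence $F'_n$ is spanned by those $u\xi_i$ in which every factor has $m<r$, that is, positive weight. So the filtration is good, and Lemma~\ref{definite} and Theorem~\ref{exist} give the first assertion.

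Conversely, any quasigrading of $L$ is bounded above by Theorem~\ref{split}, because $L=L^+$. Its restricted dual is therefore a submodule of $L^\vee$. The automorphisms of $L$ are scalars, so two quasigradings are equivalent if and only if these submodules coincide.
\end{proof}

\begin{example}
If all labels of $\Lambda$ are algebraically independent, then $L$ is a Verma module. The subalgebra $\mathfrak a=\g\otimes\{f\in\A\mid\nu_-(f)>0\}$ of $\gh_+$ meets the Borel subalgebra trivially, so $L$ is free over $U(\mathfrak a)$. A nonzero functional that vanishes on $\mathfrak aL$ belongs to $L^\vee$. Thus such Verma modules admit quasigradings, for every $\Sigma$ and $P_\pm$.
\end{example}

\section{Integrable Representations}

\subhead{(a) Standard modules and conformal blocks}
A $\gh$-module is \emph{integrable} if $e_\alpha f$ acts locally nilpotently for every root $\alpha$ and every $f\in\A$. For a module smooth at $P_\pm$, this is equivalent to integrability over $\gh_\pm$. Indeed, for fixed $\alpha$ the operators $e_\alpha f$ commute, so their action on a given vector and all their iterates depend only on finite jets of the functions $f$.

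For an integer $k\ge0$, let $P_k$ be the set of dominant integral weights $\la$ of $\g$ with $(\la,\theta)\le k$. Let $L_k(\la)$ be the corresponding standard (simple integrable highest weight) module. Let $\V_k(\la,\mu)$ be the space of \emph{conformal blocks}, that is, of bilinear forms satisfying \eqref{inv} on the product of the $\gh_+$-module $L_k(\la)$ and the $\gh_-$-module $L_k(\mu)$. We use the following known facts.

\smallskip
(A) A nonzero smooth integrable module over $\gh_\pm$ has level $k\in\ZZ_{\ge0}$ and is a direct sum of modules $L_k(\la)$, $\la\in P_k$. In particular, it is trivial if $k=0$ (\cite[\S3]{DLM}, \cite[Theorem~10.7]{Kac}).

(B) Let $k$ be a positive integer and $e=e_\theta$. A smooth $\gh_+$-module of level $k$ is integrable if and only if the series $e(t)=\sum_m(et^m)t^{-m-1}$ satisfies $e(t)^{k+1}=0$ on it (\cite[\S6.6]{LL}, \cite[\S3]{DLM}).

(C) The spaces $\V_k(\la,\mu)$ are finite-dimensional, and the Verlinde formula
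\begin{equation}\label{verlinde}
\dim\V_k(\la,\mu)=\sum_{\kappa\in P_k}S_{\la\kappa}S_{\mu\kappa}S_{0\kappa}^{-2g}
\end{equation}
holds \cite{TUY,Fa,Te}. Here $S$ is the Kac--Peterson matrix. It is symmetric and unitary, and $S_{0\kappa}\ge S_{00}>0$.

(D) Let $\Bun$ be the smooth connected moduli stack of $G$-bundles on $\Sigma$ with reductions to a Borel subgroup at $P_+$ and $P_-$. The line bundles $\mathcal L(k,\la,\mu)$ on $\Bun$ are classified by an integer $k$ and two integral weights $\la,\mu$ of $\g$. For $k\ge0$ and $\la,\mu\in P_k$, one has $H^0(\Bun,\mathcal L(k,\la,\mu))\cong\V_k(\la,\mu)$ \cite{LS,So,Te}.

\smallskip
All other line bundles on $\Bun$ have no nonzero sections. Indeed, by uniformization \cite{LS}, the product of the affine flag varieties at $P_+$ and $P_-$ maps onto $\Bun$. The pullback of $\mathcal L(k,\la,\mu)$ has degrees equal to the affine Dynkin labels of $(k,\la)$ and $(k,\mu)$ on the fibers of the standard $\mathbb P^1$-fibrations of these varieties. If one of the labels is negative, then every section vanishes at every point.

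\begin{lemma}\label{transfer}
In a dual pair $(L,L',B)$ of positive integer level $k$, the module $L$ is integrable if and only if $L'$ is integrable.
\end{lemma}

\begin{proof}
Fix $v\in L$ and $\xi\in L'$, and consider the multilinear form
$$
\Phi(f_0,\dots,f_k)=B\bigl((ef_0)\cdots(ef_k)v,\xi\bigr)
=(-1)^{k+1}B\bigl(v,(ef_0)\cdots(ef_k)\xi\bigr)
$$
on $\A$. The operators $ef_i$ commute. Hence there is an $N$ such that $\Phi$ vanishes as soon as $\nu_+(f_i)\ge N$ or $\nu_-(f_i)\ge N$ for some $i$. The quotient of $\A$ by the span of such functions is $H^1(\Sigma,\mathcal O(-D))$, where $D=NP_++NP_-$. By Serre duality, its dual is $H^0(\Sigma,K(D))$, with the pairing $\res_{P_+}f\omega=-\res_{P_-}f\omega$. So $\Phi$ is given by an element $\Omega\in H^0(\Sigma,K(D))^{\otimes(k+1)}$.

Since $\A$ is dense in $\CC((t))$ and in $\CC((s))$, the expansions of $\Omega$ at $(P_+,\dots,P_+)$ and $(P_-,\dots,P_-)$ are
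$$
B\bigl(e(t_0)\cdots e(t_k)v,\xi\bigr)\,dt_0\cdots dt_k
\quad\text{and}\quad
B\bigl(v,e(s_0)\cdots e(s_k)\xi\bigr)\,ds_0\cdots ds_k.
$$
Restrict $\Omega$ to the diagonal. We obtain a meromorphic $(k+1)$-differential on $\Sigma$ with expansions $B(e(t)^{k+1}v,\xi)\,dt^{k+1}$ and $B(v,e(s)^{k+1}\xi)\,ds^{k+1}$. One expansion vanishes if and only if the other does. Since $B$ is nondegenerate, the lemma follows from (B).
\end{proof}

\subhead{(b) Representations of nonzero level}

\begin{definition}
A \emph{block form} of level $k$ consists of vector spaces $U_\la$ and $U'_\mu$ ($\la,\mu\in P_k$) of at most countable dimension and bilinear maps
$$
\beta_{\la\mu}\colon U_\la\times U'_\mu\to\V_k(\la,\mu)
$$
such that no nonzero vector of any $U_\la$ is orthogonal to all the $U'_\mu$, and no nonzero vector of any $U'_\mu$ is orthogonal to all the $U_\la$. A \emph{morphism} of block forms is a collection of linear maps $U_\la\to\tilde U_\la$ and $\tilde U'_\mu\to U'_\mu$ that are adjoint with respect to $\beta$ and $\tilde\beta$.
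\end{definition}

\begin{theorem}\label{category}
The level of a nonzero integrable quasigraded module is an integer. For $k>0$, the category of integrable quasigraded modules of level $k$ is equivalent to the category of block forms of level $k$, and
\begin{equation}\label{iso}
M=\bigoplus_{\la\in P_k}L_k(\la)\otimes U_\la,\qquad
M'=\bigoplus_{\mu\in P_k}L_k(\mu)\otimes U'_\mu.
\end{equation}
The integrable quasigraded modules of level $-k$ are the restricted duals of those of level $k$.
\end{theorem}

\begin{proof}
Let $M\ne0$ be integrable and quasigraded of level $k\ne0$. By Theorem~\ref{split}, $M=M^+\oplus M^-$. By (A), $M^+\ne0$ forces $k$ to be a positive integer, and $M^-\ne0$ forces $-k$ to be a positive integer. So $M$ is bounded above if $k>0$ and bounded below if $k<0$. In both cases $M'$ is integrable by Lemma~\ref{transfer}. This proves the first and the last assertions.

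Let $k>0$. Then (A) gives the decompositions \eqref{iso}. The invariant pairings $B$ between two such modules correspond to collections of bilinear maps $\beta_{\la\mu}$ by the formula
\begin{equation}\label{beta}
B(v\otimes u,\xi\otimes u')=\beta_{\la\mu}(u,u')(v,\xi).
\end{equation}
The left kernel of $B$ is a submodule, so it has the form $\bigoplus L_k(\la)\otimes K_\la$ with $K_\la\subset U_\la$. The same holds for the right kernel. Hence $B$ is nondegenerate exactly when $\beta$ is a block form. By Proposition~\ref{ff} and Schur's lemma, we obtain a fully faithful functor to block forms.

Conversely, given a block form, define $L$, $L'$, and $B$ by \eqref{iso} and \eqref{beta}. Decompose $L$ into simple summands, number them by $j=0,1,2,\dots$, and shift the principal grading of the $j$th summand by $j$. The homogeneous components are finite-dimensional, so the orthogonal sum of the unitary forms makes $L$ definite. Number the simple summands of $L'$ in the same way. Let $F'_n$ be the sum over $j$ of the subspaces of degree at most $n-j$ in the $j$th summand, for the homogeneous grading. This is a good filtration with $r=0$. By Theorem~\ref{exist}, the dual pair comes from a quasigraded module, which is integrable.
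\end{proof}

\subhead{(c) Level zero}
The spaces of sections used in \cite{Sh01}, like the loop modules of \cite{Ch}, have level zero but are not simple as $\gh$-modules. This is a general phenomenon.

\begin{proposition}\label{zero}
An integrable quasigraded module $M$ of level zero that is simple as a $\gh$-module is one-dimensional and trivial.
\end{proposition}

\begin{proof}
Suppose that the action is nontrivial. By (A), it is trivial on $M^\pm$, so $M^\pm=0$. Lemma~\ref{count} then gives $\dim M_n\le C$ for all $n$. By integrability, $M$ is a sum of finite-dimensional $\g$-modules. We first show that it has finitely many weights.

Let $v\ne0$ have weight $\eta$, and let $\alpha$ be a root with $\ell=\eta(\alpha^\vee)-3\ge0$. Let $\A(m)\subset\A_+$ be the space of functions with a pole of order at most $m$ at $P_-$. Then $\dim\A(m)\ge m+1-g$, while $\dim(J_v\cap\A(m))\le m/2+1$ by Lemma~\ref{gcd}. So for some element $x$ of the Chevalley basis, the space $Y=(x\otimes\A(m))v$ has dimension at least $(m/2-g)/\dim\g$.

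All vectors of $Y$ have the same weight, and its value on $\alpha^\vee$ is at least $\ell$. Hence the operators $e_{-\alpha}^j$, $0\le j\le\ell$, are injective on $Y$, and their images have distinct weights. By \eqref{qg}, these images lie in $\bigoplus_{n=-a}^{m+a}M_n$, where $a$ does not depend on $m$. Therefore
$$
(\ell+1)(m/2-g)\le C(m+2a+1)\dim\g.
$$
Letting $m\to\infty$, we get $\ell+1\le2C\dim\g$. So the set of weights is finite.

The weight space of a maximal weight is annihilated by all $e_\alpha f$ with $\alpha>0$. By the Poincar\'e--Birkhoff--Witt theorem, it is a simple module over the commutative algebra $U(\mathfrak h\otimes\A)$. It has at most countable dimension over $\CC$, so it is one-dimensional. Thus $M$ is an integrable $\g\otimes\A$-module generated by a highest weight eigenvector of $\mathfrak h\otimes\A$. Since $\A$ is finitely generated, such a module is finite-dimensional \cite{FL,CFK}. But then $M=M^+$ by \eqref{qg}, a contradiction.
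\end{proof}

\subhead{(d) The classification}

\begin{theorem}\label{main}
Let $\Sigma$ be any compact Riemann surface and $P_\pm$ any two distinct points on it. The equivalence classes of irreducible integrable quasigraded representations of $\gh$ of nonnegative level are in one-to-one correspondence with the effective divisors on $\Bun$.

The zero divisor corresponds to the trivial representation. The divisors of sections of $\mathcal L(k,\la,\mu)$ correspond to the representations of level $k$ with $M\cong L_k(\la)$ and $M'\cong L_k(\mu)$. These form the projective space $\mathbb P\V_k(\la,\mu)$, of dimension
$$
\sum_{\kappa\in P_k}S_{\la\kappa}S_{\mu\kappa}S_{0\kappa}^{-2g}-1.
$$
The irreducible integrable quasigraded representations of negative level are the restricted duals of those of positive level.
\end{theorem}

\begin{proof}
Let $k>0$. By \eqref{iso}, a module is irreducible if and only if both $\bigoplus U_\la$ and $\bigoplus U'_\mu$ are one-dimensional. A block form of this kind is a pair $\la,\mu\in P_k$ together with a nonzero vector of $\V_k(\la,\mu)$. Two such forms are isomorphic if and only if the weights agree and the vectors are proportional. So by Theorem~\ref{category} and Proposition~\ref{zero}, the equivalence classes of nonnegative level form the set
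$$
\bigsqcup_{k\ge0}\ \bigsqcup_{\la,\mu\in P_k}\mathbb P\V_k(\la,\mu),
$$
where the term $k=0$ is a single point.

On the other hand, an effective divisor on $\Bun$ is a line bundle with a nonzero section, up to isomorphism. The global functions on $\Bun$ are the constants, by (D) with $k=0$. By (D) and the remark following it, the effective divisors form the same set. The dimension is given by \eqref{verlinde}, and the last assertion is contained in Theorem~\ref{category}.
\end{proof}

\begin{remark}\label{grass}
If only $M$ is required to be simple, then $M\cong L_k(\la)$ and $U_\la=\CC$. By Theorem~\ref{category}, the equivalence classes of quasigradings of $L_k(\la)$ correspond to collections of subspaces $U'_\mu\subset\V_k(\la,\mu)$, $\mu\in P_k$, not all zero. They form a union of products of Grassmannians.
\end{remark}

\begin{example}
For $g=0$, the space $\V_k(\la,\mu)$ is one-dimensional if $\mu$ is the dual weight $\la^*$ and is zero otherwise. So there is exactly one irreducible representation for each dominant integral weight. In any genus, $\V_k(\la,\la^*)\ne0$ by \eqref{verlinde}, so every standard module admits a quasigrading. For $g>0$, the weight $\mu$ can differ from $\la^*$. For instance, $\dim\V_2(0,\theta)=1$ for $\g=\mathfrak{sl}_2$ and $g=1$.
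\end{example}

\begin{example}
Let $\g=\mathfrak{sl}_n$, and let $F$ be a generic vector bundle of rank $k$ and degree $k(g-1)$. The bundles $E$ with $H^0(\Sigma,E\otimes F)\ne0$ form a divisor of class $\mathcal L(k,0,0)$. So $F$ determines an irreducible representation. Such representations are in general very special. For $k=1$ they depend on $g$ parameters, whereas $\mathbb P\V_1(0,0)$ has dimension $n^g-1$.
\end{example}

\subhead{(e) Representations of finite length}
For $k>0$, let $Q_k$ be the quiver with vertices $\la^+$ and $\mu^-$ ($\la,\mu\in P_k$) and with $\dim\V_k(\la,\mu)$ arrows from $\la^+$ to $\mu^-$.

\begin{corollary}
The category of integrable quasigraded modules of level $k>0$ and of finite length over $\gh$ is equivalent to the category of finite-dimensional representations of $Q_k$ without simple direct summands. It has finitely many indecomposable objects if $g=0$ or $(\g,k)=(E_8,1)$. It is tame if $g=1$ and $(\g,k)$ is $(A_1,1)$ or $(E_7,1)$. In all other cases it is wild.
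\end{corollary}

\begin{proof}
If $M$ has finite length, then the $U_\la$ are finite-dimensional. So are the $U'_\mu$, since $U'_\mu$ embeds in $\bigoplus_\la U_\la^*\otimes\V_k(\la,\mu)$. Place $U_\la$ at $\la^+$ and $(U'_\mu)^*$ at $\mu^-$. After a choice of bases in the spaces of blocks, the maps $\beta_{\la\mu}$ become a representation of $Q_k$. A common kernel at a source, or a cokernel at a sink, splits off as a sum of simple representations. Hence nondegeneracy means that there are no simple direct summands.

A quiver is of finite, tame, or wild type according as the largest eigenvalue of the adjacency matrix of its underlying graph is less than, equal to, or greater than $2$ (the Dynkin and Euclidean classification; see \cite{DW}). By \eqref{verlinde}, the matrix $(\dim\V_k(\la,\mu))$ has singular values $S_{0\kappa}^{-2g}$. So the largest eigenvalue for $Q_k$ is $\Delta^g$, where
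$$
\Delta=S_{00}^{-2}=\sum_{\kappa\in P_k}(S_{0\kappa}/S_{00})^2\ge|P_k|.
$$
We have $|P_k|=1$ only for $(E_8,1)$, and then $\Delta=1$. We have $|P_k|=2$ only for $A_1$, $E_7$, $G_2$, and $F_4$ at level $1$. For the first two $\Delta=2$, and for the last two $\Delta=(5+\sqrt5)/2$. The assertion follows.
\end{proof}

\begin{remark}
Theorem~\ref{split} and Proposition~\ref{ff} reduce all quasigraded modules of nonzero level, integrable or not, to dual pairs. We have proved that a dual pair comes from a quasigraded module only under the hypotheses of Theorem~\ref{exist}. We do not know whether definiteness can be dropped, for example at fractional or critical level. Reducible modules of level zero are not classified here.
\end{remark}

\end{document}
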